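\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{A short proof of the Weyl formulae for gas giant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sound waves in a gas giant are modeled by a Riemannian metric that blows up at the boundary. The Weyl law for such a metric takes one of three forms, depending on the blow-up rate. We derive all three, with their constants, from one elementary estimate: below the energy $\lambda$, the eigenvalues of a collar of the boundary are counted by the first radial modes of the model cone, and the number of modes to be kept is of order $\sqrt\lambda$. The three regimes then reflect the behavior of the partial sums of $\sum j^{-\sigma}$ for $\sigma>1$, $\sigma=1$ and $\sigma<1$. The proof uses only the min-max principle and the Weyl law for smooth compact manifolds. The Weyl measures follow by a conformal variation.
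\end{abstract}

\section{Introduction}

\subsection{Acoustic modes of gas giants}

The frequencies at which a planet oscillates carry information about its interior. In a gas giant, sound slows down to zero at the surface, so the metric that measures travel times is singular there. De Hoop, Ilmavirta, Kykk\"anen and Mazzeo \cite{HIKM} describe this by a metric $\bar g/u^\alpha$ on a compact manifold with boundary, where $\bar g$ is smooth, $u$ defines the boundary and $0<\alpha<2$. Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{CDHT} obtained the Weyl law for these metrics by heat kernel methods. The purpose of this note is to give a short and elementary proof of their theorem.

\subsection{Singular metrics and radial modes}\label{sec:idea}

Near its boundary $M$, of dimension $n$, such a manifold resembles the cone $(0,+\infty)\times M$ with a metric $dx^2+x^{-\beta}G$. By homogeneity, the eigenvalues of the cone are the products $\mu_j\,\omega_k^{2/(2+\beta)}$. Here the $\omega_k$ are the nonzero eigenvalues of $(M,G)$, and the $\mu_j$ are those of a fixed radial operator. Counting these products for each fixed $j$, with the Weyl law on $M$, leads formally to a series whose terms are of size $j^{-n\beta/2}$. This computation appears in \cite[Section~1.3]{CDT}, as a heuristic explanation of the threshold $\beta=2/n$.

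The series diverges when $\beta\leq2/n$, and the manifold contains only a bounded part of the cone. These two difficulties resolve each other. We show that restricting to a collar of width of order $a$ amounts, from above and from below, to stopping the series at an index of order $a\sqrt\lambda$ (Proposition~\ref{prop:collar}). In that range the Weyl law on $M$ applies uniformly to all terms. The heuristic then becomes a proof, for every $\beta>0$.

\section{Mathematical model and main results}

\subsection{Mathematical model}

Let $X$ be a smooth compact manifold of dimension $n+1\geq2$, with boundary $M$. We identify a neighborhood of $M$ with $[0,x_0)\times M$ by a homeomorphism that is a diffeomorphism on $\{x>0\}$. Fix $\beta>0$ and a smooth metric $G$ on $M$. We consider a smooth metric $g$ on $X\setminus M$ such that
\begin{equation}\label{hyp}
g/g_*\longrightarrow1\quad\text{as }x\to0,\qquad\text{where}\quad g_*=dx^2+x^{-\beta}G,
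\end{equation}
uniformly on nonzero tangent vectors. The metrics of \cite{CDHT} are of the form $dx^2+x^{-\beta}g_1(x)$, with $\beta=2\alpha/(2-\alpha)$ and $g_1$ continuous at $x=0$. They satisfy \eqref{hyp} with $G=g_1(0)$.

Unless otherwise stated, an operator on an open manifold $U$ means the Friedrichs (Dirichlet) extension from $C_0^\infty(U)$. Its \emph{counting function} at $\lambda$ is the rank of its spectral projector on $(-\infty,\lambda]$. We write $N$ for the counting function of the nonnegative Laplacian $\triangle_g$ on $X\setminus M$. We write $N_M$ for that of $(M,G)$, whose eigenvalues are $0=\omega_1\leq\omega_2\leq\cdots$, with orthonormal eigenfunctions $\psi_k$. We set
$$
\beta_c=\frac2n,\qquad \sigma=\frac{n\beta}{2},\qquad p=1+\frac\beta2,\qquad s=\frac{np}{2}=\frac{n+\sigma}{2},
$$
$$
d_H=\max(n+1,2s),\qquad \gamma_n=\frac{1}{(4\pi)^{n/2}\,\Gamma(\frac n2+1)}.
$$
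The number $d_H$ is the Hausdorff dimension of $(X,g)$ (see \cite{HIKM}), a fact that we do not use. Since $dv_{g_*}=x^{-\sigma}dx\,dv_G$, the volume $v_g(X)$ is finite exactly when $\sigma<1$, that is, when $\beta<\beta_c$. The radial operators are
$$
P_\omega=-\partial_x^2+\frac{C_\beta}{x^2}+\omega x^\beta,\qquad C_\beta=\frac\sigma2\Big(\frac\sigma2+1\Big),\qquad\omega\geq0.
$$
The eigenvalues of $P_1$ on $(0,+\infty)$ are denoted by $0<\mu_1\leq\mu_2\leq\cdots$ (see Lemma~\ref{lem:1d}).

\subsection{Main results}

\subsubsection{Weyl asymptotics}

\begin{theorem}[{\cite[Theorem~1]{CDHT}}]\label{theo:A}
Under \eqref{hyp}, the spectrum of $\triangle_g$ is discrete and the following holds as $\lambda\to+\infty$.
\begin{itemize}
\item For $\beta>\beta_c$, $\ N(\lambda)\sim A(\beta,n)\,v_G(M)\,\lambda^{d_H/2}$, where
$$
A(\beta,n)=\gamma_n\sum_{j\geq1}\mu_j^{-d_H/2}
=\frac{n\gamma_n(\beta+2)}{4\Gamma(1+d_H/2)}\int_0^{+\infty}\Tr(e^{-\tau P_1})\,\tau^{\frac{d_H}2-1}\,d\tau .
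$$
\item For $\beta=\beta_c$, $\ N(\lambda)\sim C_n\,v_G(M)\,\lambda^{(n+1)/2}\ln\lambda$, where
$$
C_n=\frac{\gamma_{n+1}}2=\frac1{(n+1)(4\pi)^{(n+1)/2}\,\Gamma((n+1)/2)}.
$$
\item For $\beta<\beta_c$, $\ N(\lambda)\sim\gamma_{n+1}\,v_g(X)\,\lambda^{(n+1)/2}$.
\end{itemize}
\end{theorem}

The two expressions of $A(\beta,n)$ agree because, in that case, $d_H/2=s=n(\beta+2)/4$, and $\int_0^{+\infty}e^{-\tau\mu}\tau^{s-1}d\tau=\Gamma(s)\mu^{-s}$.

\begin{remark}[Earlier proofs]
The proof in \cite{CDHT} estimates truncated heat traces uniformly in the cutoff and analyzes them separately in each regime. It then glues the cone to the interior by a parametrix, controlled in trace norm, and concludes with a Tauberian theorem. According to \cite{CDHT}, the result is also contained in the work of Vulis and Solomyak \cite{VS} and of M\'etivier \cite{Met} on degenerate elliptic operators, and a proof by Dirichlet--Neumann bracketing is given in \cite[Section~3]{Dthesis}. For these three texts we rely on that account.

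Recent bracketing arguments, designed for more general statements, treat the two sides of the threshold differently. For $\beta>\beta_c$, Dietze and Read \cite[Section~2]{DR} turn the sum over the modes of $M$ into an integral, and pass to the limit by Agmon estimates and dominated convergence. For $\beta\leq\beta_c$, the manifold is cut at a distance from the boundary that shrinks with $\lambda$. One then needs a Weyl law on a domain that depends on $\lambda$. Chitour, Prandi and Rizzi \cite{CPR} obtain it from quantitative heat kernel remainders. Colin de Verdi\`ere, Dietze and Tr\'elat \cite{CDT} obtain it by freezing the metric on a mesh of shrinking boxes.
\end{remark}

\begin{remark}[What is simplified]
The comparison with $g_*$, the separation of variables and the scaling of $P_\omega$ are as in \cite{CDHT}, and the order of summation is that of the heuristic in \cite{CDT}. Lemmas~\ref{lem:1d} and~\ref{lem:ims} are classical, and we include their short proofs. Our contribution is the two-sided truncation in Proposition~\ref{prop:collar}, and its use in place of the steps listed above. The manifold is cut once, at a place independent of $\lambda$. No heat kernel, Tauberian argument, eigenfunction decay or remainder in the classical Weyl law is needed. The spectral estimates are the same for all $\beta$, and the regimes separate only when $\sum j^{-\sigma}$ is evaluated.
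\end{remark}

\subsubsection{Weyl measures}

Let $(\phi_j)_{j\geq1}$ be an orthonormal eigenbasis of $\triangle_g$, with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. The second theorem of \cite{CDHT} can be deduced from the statement of the first.

\begin{theorem}[{\cite[Theorem~2]{CDHT}}]\label{theo:B}
Let $w=\delta_{x=0}\otimes dv_G/v_G(M)$ if $\beta\geq\beta_c$, and $w=dv_g/v_g(X)$ if $\beta<\beta_c$. For every continuous $f:X\to\R$,
$$
\lim_{\lambda\to+\infty}\frac1{N(\lambda)}\sum_{\lambda_j\leq\lambda}\int_Xf|\phi_j|^2\,dv_g=\int_Xf\,dw.
$$
\end{theorem}

\section{Proofs of Theorems \ref{theo:A} and \ref{theo:B}}

Sections~\ref{sec:1d} and~\ref{sec:ims} contain the two classical lemmas. In Section~\ref{sec:collar} we count the eigenvalues of a collar with the metric $g_*$, and Theorem~\ref{theo:A} follows in Section~\ref{sec:end}. Theorem~\ref{theo:B} is derived from it in Section~\ref{sec:B}. The textbook facts that we use are stated in Appendix~\ref{app}.

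\subsection{The 1D Schr\"odinger operators}\label{sec:1d}

\begin{lemma}\label{lem:1d}
The operator $P_1$ on $(0,+\infty)$ has discrete spectrum, and\footnote{The value of this constant printed in \cite[Proposition~4]{CDHT} differs from $b$; this does not affect Theorem~\ref{theo:A}. As a check, for $\beta=2$ the $\mu_j$ are spaced by $4$, and $b=1/4$.}
$$
\mu_j^{\,p}\sim(j/b)^\beta\quad\text{as }j\to+\infty,\qquad\text{where}\quad b=\frac1\pi\int_0^1\sqrt{1-x^\beta}\,dx .
$$
If $\beta=\beta_c$, then $b\,\gamma_n=\gamma_{n+1}$.
\end{lemma}

\begin{proof}
We bracket on the intervals $(i,i+1)$, $i\geq0$. There the potential is at least $i^\beta$ and, if $i\geq1$, at most $C_\beta+(i+1)^\beta$. On a unit interval, the Dirichlet and Neumann counting functions of $-\partial_x^2$ vanish at $E<0$, and differ from $\sqrt E/\pi$ by at most $1$ at $E\geq0$. Hence the counting function $N_1$ of $P_1$ satisfies, for $\mu>0$,
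$$
N_1(\mu)\leq T(\mu)+\mu^{1/\beta}+1,\qquad N_1(\mu+C_\beta)\geq T(\mu)-\mu^{1/2}-\mu^{1/\beta},
$$
where $T(\mu)=\frac1\pi\sum_{i\geq0}(\mu-i^\beta)_+^{1/2}$. Comparing this monotone sum with an integral gives $T(\mu)=b\mu^{1/2+1/\beta}+\mathrm O(\mu^{1/2})$. Thus $N_1$ is finite and $N_1(\mu)\sim b\mu^{p/\beta}$, which is the first claim.

For the second, note that $\gamma_n=|B^n|/(2\pi)^n$, where $B^n$ is the unit ball of $\R^n$. If $\beta=2/n$, the substitution $x=|\xi|^n$ gives $|B^{n+1}|=2\int_{B^n}\sqrt{1-|\xi|^2}\,d\xi=2\pi b\,|B^n|$.
\end{proof}

For $\omega>0$, the dilation $x\mapsto\omega^{1/(2p)}x$ shows that $P_\omega$ on $(0,+\infty)$ is unitarily equivalent to $\omega^{1/p}P_1$. Its $j$-th eigenvalue $\omega^{1/p}\mu_j$ is therefore at most $\lambda$ exactly when $\omega$ is at most
$$
\Omega_j(\lambda)=(\lambda/\mu_j)^p .
$$
By Lemma~\ref{lem:1d}, we can fix $c>0$ such that $2\mu_j^{\,p}\leq(j/c)^\beta$ for all $j\geq1$. Then, for all $r,\lambda>0$,
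\begin{equation}\label{eq:large}
j\leq r\sqrt\lambda\quad\Longrightarrow\quad\Omega_j(\lambda)\geq2(c/r)^\beta\lambda .
\end{equation}

\subsection{Localization}\label{sec:ims}

The next lemma is the IMS formula (see \cite[Theorem~3.2]{CFKS}, and \cite{Dspeed} for its use with these metrics), written for counting functions. We apply it once on the half-line and once on $X$.

\begin{lemma}\label{lem:ims}
Let $0<2a<x_0$. Consider either $\triangle_g$ on $Y=X\setminus M$, or $P_\omega$ on $Y=(0,+\infty)$. Let $U_a=\{0<x<2a\}$ and $I_a=Y\setminus\{x\leq a\}$. There is $K=K(a)>0$, independent of $\omega$, such that the counting functions on $Y$, $U_a$ and $I_a$ satisfy, for all $\lambda$,
$$
\max\big(N_{U_a}(\lambda),N_{I_a}(\lambda)\big)\leq N_Y(\lambda)\leq N_{U_a}(\lambda+K)+N_{I_a}(\lambda+K).
$$
\end{lemma}

\begin{proof}
The first inequality is domain monotonicity. For the second, take a smooth function $\theta(x)$ equal to $0$ near $[0,a]$ and to $\pi/2$ near $[2a,+\infty)$. On $X$, extend it by $\pi/2$ outside the collar. Let $K$ bound $|\nabla\theta|^2$ in both settings. By the product rule, the quadratic form $q$ of the operator satisfies
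$$
q(f\cos\theta)+q(f\sin\theta)=q(f)+\int_Y|\nabla\theta|^2|f|^2\leq q(f)+K\|f\|^2
$$
for $f\in C_0^\infty(Y)$. By density, the $L^2$ isometry $f\mapsto(f\cos\theta,f\sin\theta)$ maps the form domain on $Y$ into the direct sum of the form domains on $U_a$ and $I_a$. It raises Rayleigh quotients by at most $K$, and the min-max principle concludes the proof.
\end{proof}

\subsection{Counting eigenvalues in a separable collar}\label{sec:collar}

Let $N^*_a$ be the counting function of the Laplacian of $g_*$ on $(0,2a)\times M$. For $r>0$, set
$$
S_r(\lambda)=\sum_{1\leq j\leq r\sqrt\lambda}N_M\big(\Omega_j(\lambda)\big).
$$

\begin{proposition}\label{prop:collar}
For every $\beta>0$ and every $\lambda>K$,
$$
N_a^*(\lambda)\leq S_a(\lambda)\qquad\text{and}\qquad N^*_a(\lambda+K)\geq S_{ca}(\lambda).
$$
\end{proposition}

\begin{proof}
Expand $f\in C_0^\infty((0,2a)\times M)$ as $f=x^{\sigma/2}\sum_kf_k(x)\psi_k$. For the metric $g_*$, its squared norm is $\sum_k\int|f_k|^2dx$. Its energy is, after an integration by parts,
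$$
\sum_k\int_0^{2a}\Big(\big|f_k'+\tfrac{\sigma}{2x}f_k\big|^2+\omega_kx^\beta|f_k|^2\Big)dx=\sum_k\langle P_{\omega_k}f_k,f_k\rangle .
$$
Taking closures, the Laplacian of the collar is unitarily equivalent to the direct sum of the $P_{\omega_k}$ on $(0,2a)$. Let $\nu_j(\omega)$ be the $j$-th eigenvalue of $P_\omega$ on $(0,2a)$; it is nondecreasing in $\omega$. Then
\begin{equation}\label{eq:sep}
N^*_a(\lambda)=\sum_{j\geq1}\#\{k\mid\nu_j(\omega_k)\leq\lambda\}.
\end{equation}

\emph{Upper bound.} Dropping the potential gives $\nu_j(\omega)\geq(\pi j/2a)^2\geq(j/a)^2$. Enlarging the interval to $(0,+\infty)$ gives $\nu_j(\omega)\geq\omega^{1/p}\mu_j$, which also holds for $\omega=0$. So $\nu_j(\omega_k)\leq\lambda$ forces both $j\leq a\sqrt\lambda$ and $\omega_k\leq\Omega_j(\lambda)$.

\emph{Lower bound.} Let $j\leq ca\sqrt\lambda$ and $\Omega=\Omega_j(\lambda)$. On $(0,+\infty)$, the operator $P_\Omega$ has at least $j$ eigenvalues $\leq\lambda$. On $(a,+\infty)$ it has no spectrum in $(-\infty,\lambda+K]$, since by \eqref{eq:large} its potential there is at least $\Omega a^\beta\geq2\lambda>\lambda+K$. Lemma~\ref{lem:ims} therefore gives $\nu_j(\Omega)\leq\lambda+K$. Hence $\nu_j(\omega_k)\leq\lambda+K$ whenever $\omega_k\leq\Omega_j(\lambda)$, and we conclude by \eqref{eq:sep}.
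\end{proof}

\subsection{Completion of the proof of Theorem~\ref{theo:A}}\label{sec:end}

Fix $r>0$ and let $\lambda\to+\infty$. By \eqref{eq:large}, the arguments of $N_M$ in $S_r(\lambda)$ tend to infinity uniformly in $j$. The Weyl law on $M$ thus gives
$$
S_r(\lambda)\sim\gamma_nv_G(M)\,\lambda^s\sum_{j\leq r\sqrt\lambda}\mu_j^{-s}.
$$
By Lemma~\ref{lem:1d}, $\mu_j^{-s}\sim(b/j)^\sigma$. Since $s=(n+\sigma)/2$, we obtain
\begin{equation}\label{eq:three}
S_r(\lambda)\sim\gamma_nv_G(M)\times
\begin{cases}
\lambda^s\sum_{j\geq1}\mu_j^{-s}&\text{if }\sigma>1,\\[1mm]
\frac b2\,\lambda^{(n+1)/2}\ln\lambda&\text{if }\sigma=1,\\[1mm]
\frac{b^\sigma}{1-\sigma}\,r^{1-\sigma}\lambda^{(n+1)/2}&\text{if }\sigma<1.
\end{cases}
\end{equation}

We now return to $g$. By \eqref{hyp}, $\eta^{-1}g_*\leq g\leq\eta g_*$ on $U_a$, where $\eta=\eta(a)\to1$ as $a\to0$. On $U_a$, the two metrics therefore have the same form domain, and their Rayleigh quotients agree up to the factor $\kappa=\eta^{n+2}$. Lemma~\ref{lem:ims} yields
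\begin{equation}\label{eq:glue}
\max\big(N^*_a(\lambda/\kappa),\,N_{I_a}(\lambda)\big)\leq N(\lambda)\leq N^*_a\big(\kappa(\lambda+K)\big)+N_{I_a}(\lambda+K).
\end{equation}
The closure of $I_a$ is a smooth compact Riemannian manifold with boundary, so $N_{I_a}(\lambda)\sim\gamma_{n+1}v_g(I_a)\lambda^{(n+1)/2}$. In particular, the right-hand side of \eqref{eq:glue} is finite, and the spectrum of $\triangle_g$ is discrete.

\paragraph{Case $\beta\geq\beta_c$.}
The right-hand side of \eqref{eq:three} does not depend on $r$; call it $W(\lambda)$. It is the equivalent stated in Theorem~\ref{theo:A}, since $b\gamma_n=\gamma_{n+1}$ when $\sigma=1$. As $W(\lambda+K)\sim W(\lambda)$, Proposition~\ref{prop:collar} gives $N^*_a\sim W$. Moreover, $N_{I_a}=\mathrm o(W)$ and $W(\kappa\lambda)\sim\kappa^sW(\lambda)$. By \eqref{eq:glue},
$$
\kappa^{-s}\leq\liminf_{\lambda\to+\infty}\frac{N(\lambda)}{W(\lambda)}\leq\limsup_{\lambda\to+\infty}\frac{N(\lambda)}{W(\lambda)}\leq\kappa^s,
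$$
and we let $a\to0$.

\paragraph{Case $\beta<\beta_c$.}
By \eqref{eq:glue}, the upper bound of Proposition~\ref{prop:collar} and \eqref{eq:three}, all limit points of $\lambda^{-(n+1)/2}N(\lambda)$ lie between
$$
\gamma_{n+1}v_g(I_a)\qquad\text{and}\qquad\gamma_{n+1}v_g(I_a)+C\kappa^{(n+1)/2}a^{1-\sigma},
$$
with $C$ independent of $a$. Both bounds tend to $\gamma_{n+1}v_g(X)$ as $a\to0$. Theorem~\ref{theo:A} is proved.\qed

\subsection{Proof of Theorem~\ref{theo:B}}\label{sec:B}

We differentiate the Weyl law with respect to the metric. Recovering a density by perturbing a sum of eigenvalues is a classical device \cite{LS}. It is applied to the present operators, with a potential as the perturbation, in \cite[Section~3]{DR}. We use a conformal factor instead, because Theorem~\ref{theo:A} then applies to the perturbed problem.

By uniform approximation, we may assume that $f$ is smooth on $X\setminus M$ and independent of $x$ near $M$. Then $|\nabla f|_g$ is bounded. For small $t\in\R$, set $h=1+tf$ and $g_t=g/h$. Near $M$, the coordinate $y=h^{-1/2}x$ satisfies
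$$
dy^2+y^{-\beta}h^{-p}G=h^{-1}\Big(\big(dx-\tfrac{x}{2h}\,dh\big)^2+x^{-\beta}G\Big),
$$
and the form $x\,dh$ has $g_*$-norm $\mathrm O(x^p)$. Hence $g_t$ satisfies \eqref{hyp} in this coordinate, with boundary metric $G_t=h^{-p}G$. We have $dv_{G_t}=h^{-s}dv_G$ and $dv_{g_t}=h^{-(n+1)/2}dv_g$. In all three regimes, Theorem~\ref{theo:A} thus shows that the counting function of $g_t$ is equivalent to $N(\lambda)\int h^{-d_H/2}dw$. Since $N(r\lambda)\sim r^{d_H/2}N(\lambda)$ for every $r>0$, the eigenvalues $\lambda_j(t)$ of $g_t$ satisfy
\begin{equation}\label{eq:ratio}
\lim_{j\to+\infty}\frac{\lambda_j(t)}{\lambda_j}=\Big(\int_Xh^{-d_H/2}\,dw\Big)^{-2/d_H}=1+t\int_Xf\,dw+\mathrm O(t^2).
\end{equation}

The functions $h^{(n+1)/4}\phi_j$ are orthonormal in $L^2(dv_{g_t})$. They lie in the form domain of $g_t$, because $h$, $1/h$ and $|\nabla h|_g$ are bounded. Their $g_t$-energies are
$$
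\int_Xh\,\Big|\nabla\phi_j+\frac{n+1}{4h}\,\phi_j\nabla h\Big|_g^2\,dv_g=\lambda_j\int_Xh|\phi_j|^2\,dv_g+\mathrm O\big(1+\sqrt{\lambda_j}\big),
$$
as one sees by expanding the square and testing $\triangle_g\phi_j=\lambda_j\phi_j$ against $h\phi_j$. Put
$$
e_j=\int_Xf|\phi_j|^2dv_g-\int_Xf\,dw,\qquad E_J=\sum_{j\leq J}\lambda_je_j,\qquad L_J=\sum_{j\leq J}\lambda_j .
$$
For fixed $t$, Ky Fan's inequality gives
$$
\sum_{j\leq J}\lambda_j(t)\leq\Big(1+t\int_Xf\,dw\Big)L_J+tE_J+\mathrm o(L_J)\qquad\text{as }J\to+\infty.
$$
Comparing with \eqref{eq:ratio}, we get $\liminf_J tE_J/L_J\geq-Ct^2$, with $C$ independent of $t$. Dividing by $|t|$ and letting $t\to0$ from both sides shows that $E_J=\mathrm o(L_J)$.

It remains to remove the weights $\lambda_j$. We discard the finitely many zero eigenvalues, if there are any, and sum by parts:
$$
\sum_{j\leq J}e_j=\frac{E_J}{\lambda_J}+\sum_{j<J}\Big(\frac1{\lambda_j}-\frac1{\lambda_{j+1}}\Big)E_j .
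$$
The coefficients of the $E_j$ are nonnegative, and the right-hand side becomes $J$ when each $E_j$ is replaced by $L_j$. Hence $\sum_{j\leq J}e_j=\mathrm o(J)$, and we take $J=N(\lambda)$.\qed

\section{Discussion and open problems}

\paragraph{Two-term expansion.}
For every $\beta$, the sums $S_a$ and $S_{ca}$ of Proposition~\ref{prop:collar} differ by $\mathrm O(\lambda^{(n+1)/2})$, which is also the size of the interior contribution. For $\beta\geq\beta_c$, identifying a term of that order would require a finer count of the radial modes with $j$ comparable to $\sqrt\lambda$, as well as a rate in \eqref{hyp}. Our argument does not settle the question of a second term, raised in \cite{CDHT}.

\paragraph{Variable exponents.}
We have used the exact scaling of $P_\omega$, hence the constancy of $\beta$. We do not know whether a local version of Proposition~\ref{prop:collar} would give a single proof of the two regimes found in \cite{CDT} when $\beta$ varies along $M$.

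\appendix
\section{Appendix}\label{app}

\subsection{Variational principles}

Let $q$ be the closed quadratic form of a nonnegative self-adjoint operator.

\paragraph{Min-max and bracketing.}
The counting function at $\lambda$ is the supremum of the dimensions of the subspaces of the form domain on which $q(f)\leq\lambda\|f\|^2$. Consequently, it does not decrease when the form is lowered or its domain is enlarged. In particular, cut the half-line into intervals. The counting function of a Schr\"odinger operator with nonnegative potential is then at most the sum of the Neumann counting functions of all the intervals. It is at least the sum of the Dirichlet counting functions of any subfamily. See \cite[Sections~XIII.1 and~XIII.15]{RS}.

\paragraph{Ky Fan's inequality.}
If the spectrum is discrete and $f_1,\dots,f_J$ are orthonormal elements of the form domain, then the sum of the $J$ lowest eigenvalues is at most $\sum_{j\leq J}q(f_j)$ (see \cite{Fan}). This follows from the min-max principle by taking the trace of $q$ on the span of the $f_j$. We use it only for Theorem~\ref{theo:B}.

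\subsection{The classical Weyl law}

Let $Y$ be a smooth compact Riemannian manifold of dimension $d$. If it has a boundary, assume that the metric is smooth and nondegenerate up to the boundary, and impose the Dirichlet condition. Then the Laplacian has discrete spectrum, and its counting function is equivalent to $\gamma_d\mathrm{Vol}(Y)\lambda^{d/2}$ as $\lambda\to+\infty$ (see \cite{Chavel}). We apply this to $(M,G)$, and to the closure of $I_a$ with $a$ fixed.

\begin{thebibliography}{99}

\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{CPR} Y. Chitour, D. Prandi, L. Rizzi, \emph{Weyl's law for singular Riemannian manifolds}, J. Math. Pures Appl. \textbf{181} (2024), 113--151.

\bibitem{CDHT} Y. Colin de Verdi\`ere, C. Dietze, M.~V. de Hoop, E. Tr\'elat, \emph{Weyl formulae for some singular metrics with application to acoustic modes in gas giants}, Ann. Henri Poincar\'e (2026); corrected version, arXiv:2406.19734.

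\bibitem{CDT} Y. Colin de Verdi\`ere, C. Dietze, E. Tr\'elat, \emph{Weyl asymptotics for singular metrics with a variable boundary degeneracy exponent}, arXiv:2603.15256.

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry}, Springer, 1987.

\bibitem{HIKM} M.~V. de Hoop, J. Ilmavirta, A. Kykk\"anen, R. Mazzeo, \emph{Geometric inverse problems on gas giants}, arXiv:2403.05475.

\bibitem{Dthesis} C. Dietze, \emph{Spectral estimates for singular systems}, Dissertation, LMU M\"unchen, 2025.

\bibitem{Dspeed} C. Dietze, \emph{Convergence speed for the average density of eigenfunctions for singular Riemannian manifolds}, arXiv:2601.16574.

\bibitem{DR} C. Dietze, L. Read, \emph{Concentration of eigenfunctions on singular Riemannian manifolds}, arXiv:2410.20563.

\bibitem{Fan} K. Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. USA \textbf{35} (1949), 652--655.

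\bibitem{LS} E.~H. Lieb, B. Simon, \emph{The Thomas--Fermi theory of atoms, molecules and solids}, Adv. Math. \textbf{23} (1977), 22--116.

\bibitem{Met} G. M\'etivier, \emph{Comportement asymptotique des valeurs propres d'op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ast\'erisque \textbf{34--35} (1976), 215--249.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{VS} I.~L. Vulis, M.~Z. Solomyak, \emph{Spectral asymptotics of second-order degenerate elliptic operators}, Math. USSR-Izv. \textbf{8} (1974), 1343--1371.

\end{thebibliography}
\end{document}
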